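\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\begin{document}

\title{Incompressible Limit of Porous Medium Flow\\ with Linear Drift: a Proof without $BV$ Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Igbida's theorem on the limit, as $m\to\infty$, of sign-changing solutions of $\partial_tu-\Delta u^m+\nabla\cdot(uV)=f$ with Dirichlet boundary condition. The inequality behind the $L^1$-contraction principle does not involve $m$ and passes to weak limits, so it also gives strong compactness. Uniqueness for the limiting Hele-Shaw flow is proved without doubling of variables. We use no $BV$ estimate, no stationary problem and no $L^1$ semigroup theory, and we assume only that $V\in W^{1,2}$, $\nabla\cdot V\in L^\infty$ and $V\cdot\nu\ge0$ on the boundary. The original assertion on the pressures needs a boundedness hypothesis, as an example shows. We prove it in every case in which it is true.

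\medskip\noindent\textbf{MSC2020:} 35A02, 35B25, 35K65, 76D27
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Let $\Omega\subset\RR^N$ be bounded and open, let $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$, and write $r^m=|r|^{m-1}r$. This paper concerns the passage from the porous medium problem
\begin{equation}\label{pme}
\partial_tu-\Delta u^m+\nabla\cdot(uV)=f\ \text{ in }Q,\qquad u^m=0\ \text{ on }\Sigma,\qquad u(0)=u_0,
\end{equation}
to the Hele-Shaw problem
\begin{equation}\label{hs}
\partial_tu-\Delta p+\nabla\cdot(uV)=f,\quad u\in\sign(p)\ \text{ in }Q,\qquad p=0\ \text{ on }\Sigma,\qquad u(0)=u_0,
\end{equation}
as $m\to\infty$. Here $\sign$ is the sign graph, with $\sign(0)=[-1,1]$. We write $\sign_0$ for its selection vanishing at $0$.

The difficulty is the strong convergence of the densities. Where $|u|<1$, the limit equation is a transport equation along a Sobolev field, and it has no smoothing effect.

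\subsection{Historical notes}

For $V=0$ the limit goes back to B\'enilan and Crandall \cite{BC}; see \cite{BI} for reaction terms. Nonnegative solutions with a regular drift were treated by viscosity methods in \cite{KPW}, and by $BV$ and Aronson--B\'enilan estimates in \cite{DS}. Rates of convergence are given in \cite{DDP,DMS}.

The theorem for sign-changing solutions in a bounded domain is due to Igbida \cite[Theorem 3]{Ig}. His proof starts from an $L^1$-contraction principle for \eqref{pme}. It goes on to solve a stationary problem by regularization, proves $BV_{loc}$ estimates for it, deduces convergence of resolvents, and applies the convergence theorem for nonlinear semigroups. Uniqueness for \eqref{hs} is imported from \cite{IgHS}, where it is proved by renormalization followed by a second doubling of variables. The $BV_{loc}$ estimates \cite[Theorem 6]{Ig}, like their recent extension \cite{EIKM}, require $V\in W^{1,\infty}$, $\nabla\cdot V\in W^{1,2}_{loc}$, and an outward pointing condition in a whole neighbourhood of $\partial\Omega$.

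We keep only the first of these steps. Applied to a sequence of solutions compared with itself, the contraction argument shows that the sequence cannot oscillate. The tools are known. Doubling of variables is due to Kruzhkov \cite{Kr}, and to Otto \cite{Ot} and Carrillo \cite{Ca} for second order terms. The commutator is that of DiPerna and Lions \cite{DL}, and the two are combined in \cite{Ig,IgHS}. The idea of getting compactness from contraction for Young measures is DiPerna's \cite{DP}. It was used for degenerate parabolic equations in \cite{EGHM}, and for their dependence on the nonlinearities in \cite{ABKO}.

Our uniqueness proof for \eqref{hs} starts from the observation in \cite{IgHS} that $\Delta p^\pm$ are bounded below. The rest of that proof is in the spirit of Kato's inequality for measures \cite{BP}; we have not found it in the literature.

\subsection{Existence and uniqueness results}

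As in \cite{Ig}, the boundary is piecewise $\C^2$. By this we mean that $\Omega$ is Lipschitz and that $\partial\Omega$ is $\C^2$ outside a closed set $E$ of finite $(N-2)$-dimensional Hausdorff measure (empty if $N=1$). With $\nu$ the outer normal, we assume throughout that
\begin{equation}\label{hypV}
V\in W^{1,2}(\Omega)^N,\qquad a:=\nabla\cdot V\in L^\infty(\Omega),\qquad V\cdot\nu\ge0\ \text{ a.e. on }\partial\Omega .
\end{equation}
We set
\[
Lz=\partial_tz+\nabla\cdot(zV),\qquad \HH=L^2(0,T;H^1_0(\Omega)),\qquad \HH'=L^2(0,T;H^{-1}(\Omega)),
\]
with $\|p\|_\HH=\|\nabla p\|_{L^2(Q)}$. Since $m\to\infty$, we always take $m\ge N+1$. With $\ell=N+2$, we then have
\begin{equation}\label{sob}
|u|^\ell\le1+|u^m|^2\qquad\text{and}\qquad\|zV\|_2\le C\|z\|_\ell ,
\end{equation}
the latter because $W^{1,2}(\Omega)\subset L^{2+4/N}(\Omega)$.

\begin{definition}[Notion of solution]
Let $u\in\C([0,T);L^1(\Omega))$ with $u(0)=u_0$, let $p\in\HH$, and suppose that $Lu=\Delta p+f$ in $\D'(Q)$. We call $u$ a solution of \eqref{pme} if $p=u^m$. We call $(u,p)$ a solution of \eqref{hs} if $u\in\sign(p)$ a.e.
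\end{definition}

The next two statements are the forms of \cite[Theorems 1 and 2]{Ig} that we need. Both are proved below.

\begin{theorem}\label{tcontr}
Let $u,\tilde u$ solve \eqref{pme} with sources $f,\tilde f\in L^2(Q)$. There is a measurable $\kappa\in\sign(u-\tilde u)$ such that $\frac d{dt}\|u-\tilde u\|_1\le\int_\Omega\kappa(f-\tilde f)$ in $\D'(0,T)$. In particular
\begin{equation}\label{contr}
\|u(t)-\tilde u(t)\|_1\le\|u(0)-\tilde u(0)\|_1+\int_0^t\|f-\tilde f\|_1 ,\qquad 0\le t<T.
\end{equation}
\end{theorem}

\begin{theorem}\label{texist}
For $u_0\in L^{m+1}(\Omega)$ and $f\in L^2(Q)$, problem \eqref{pme} has a unique solution, and
\begin{equation}\label{energy}
\|u^m\|_\HH^2\le C\Big(1+\|f\|_{L^2(Q)}^2+\frac1{m+1}\int_\Omega|u_0|^{m+1}\Big),\qquad C=C(\Omega,T,V).
\end{equation}
\end{theorem}

\subsection{Incompressible limit results}

We say that $u_m\to u$ \emph{uniformly in $L^1$} if $\sup_{0\le t<T}\|u_m(t)-u(t)\|_1\to0$.

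\begin{theorem}\label{tmain}
Let $u_m$ solve \eqref{pme} with data $u_{0m}\in L^2(\Omega)$ and $f_m\in L^2(Q)$. Suppose that $u_{0m}\to u_0$ in $L^1(\Omega)$, $f_m\to f$ in $L^1(Q)$, and $|u_0|\le1$.
\begin{enumerate}
\item The sequence $u_m$ converges uniformly in $L^1$ to a function $u\in\C([0,T);L^1(\Omega))$ that depends only on $(u_0,f)$.
\item If $(u_m^m)$ is bounded in $\HH$, then $u_m^m\rightharpoonup p$ weakly in $\HH$, and $(u,p)$ is the unique solution of \eqref{hs}.
\item If $f\in L^2(Q)$, then \eqref{hs} has a unique solution and its density is $u$, whether or not $(u_m^m)$ is bounded.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{energy}, the bound in part 2 holds whenever $\|f_m\|_2$ and $\frac1{m+1}\int|u_{0m}|^{m+1}$ are bounded. The second quantity is bounded if, for instance, $|u_{0m}|\le1$.

In \cite[Theorem 3]{Ig} the weak convergence of $u_m^m$ is stated without assuming this bound. The bound is necessary, because weakly convergent sequences are bounded. It does not follow from the other hypotheses, even for $V=0$ and $f_m=0$ (Remark \ref{rex}). So Theorem \ref{tmain} contains that statement in every case in which it holds. It also removes the assumption that $V$ points outward in a neighbourhood of $\partial\Omega$.
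\end{remark}

\subsection{Plan of the paper}

Section 2 proves the contraction principle, in a form that applies to weak limits, and uniqueness for \eqref{hs}. Section 3 proves Theorem \ref{texist}, and Section 4 proves Theorem \ref{tmain}. Section 5 deduces the limit with a reaction term. The Appendix states the two classical theorems that we quote: the existence of Young measures, and the solvability of the porous medium equation without drift.

\section{$L^1$-contraction principle and uniqueness proofs}

We write $X=(t,x)$, $Y=(s,y)$ and $S_\sigma(r)=\max(-1,\min(r/\sigma,1))$. Let $\rho_\eps\ge0$ be a standard mollifier on $\RR^{N+1}$, supported in the ball of radius $\eps$. A distribution $M\in\HH'+L^1(Q)$ acts on every bounded $\phi\in\HH$ with compact support in $Q$, and $\langle M,\phi\rangle=\lim\langle M,\phi*\rho_\eps\rangle$. We use freely that the gradient of a Sobolev function vanishes a.e. on each of its level sets.

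\subsection{Three lemmas}

The first lemma is the usual chain rule, cf. \cite{AL}.

\begin{lemma}\label{lchain}
Let $z\in L^2(Q)$ with $\partial_tz\in\HH'+L^1(Q)$. Let $\phi\in L^2(0,T;H^1(\Omega))$ be bounded, and let $0\le\xi\in\D(Q)$.
\begin{enumerate}
\item[(i)] If $B$ is convex and Lipschitz on an interval containing the values of $z$, and $\phi\in\partial B(z)$ a.e., then $\langle\partial_tz,\phi\xi\rangle=-\int_QB(z)\,\partial_t\xi$.
\item[(ii)] If $z$ is bounded, $z\ge0$, $\phi\ge0$ and $z\phi=0$ a.e., then $\langle Lz,\phi\xi\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, $\phi(t)\,(z(t+\tau)-z(t))\le B(z(t+\tau))-B(z(t))$. Multiply by $\xi$, integrate, and divide by $\tau$. The limits $\tau\downarrow0$ and $\tau\uparrow0$ give the two inequalities in (i).

For (ii), take $B=0$ on $[0,\infty)$. Then $-\phi\in\partial B(z)$, so $\langle\partial_tz,\phi\xi\rangle=0$. The drift term vanishes too, since $z\nabla(\phi\xi)=0$ a.e.
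\end{proof}

The second is the commutator estimate of \cite{DL}. Put
\[
K_\eps(X,Y)=\nabla_y\cdot\big[(V(y)-V(x))\,\rho_\eps(X-Y)\big].
\]

\begin{lemma}\label{lcomm}
Let $Z\in L^2(Q\times Q)$, and suppose that $Z(\cdot,\cdot+h)\to z$ in $L^2_{loc}(Q)$ as $h\to0$ in $\RR^{N+1}$. Then, as $\eps\to0$,
\[
\int Z(\cdot,Y)\rho_\eps(\cdot-Y)\,dY\to z\ \text{ in }L^2_{loc}(Q),\qquad
\int Z(\cdot,Y)K_\eps(\cdot,Y)\,dY\to0\ \text{ in }L^1_{loc}(Q).
\]
\end{lemma}

\begin{proof}
The first limit follows from Minkowski's inequality. In the second we may replace $Z$ by $Z-z(X)$, because $\int K_\eps\,dY=0$. Let $Q'\Subset Q$. The function $K_\eps(\cdot,\cdot+h)$ vanishes for $|h|>\eps$. Its norm in $L^2(Q')$ is at most $C\eps^{-N-1}$, since the difference quotients of $V$ are bounded in $L^2$. So the second integral is bounded in $L^1(Q')$ by $C\sup_{|h|\le\eps}\|Z(\cdot,\cdot+h)-z\|_{L^2(Q')}$.
\end{proof}

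The third is the only place where the sign of $V\cdot\nu$ is used.

\begin{lemma}\label{lbdry}
Let $0\le z\in L^\ell(Q)$, $0\le\Pi\in\HH$ and $F\in L^1(Q)$. If $Lz\le\Delta\Pi+F$ in $\D'(Q)$, then $\frac d{dt}\int_\Omega z\le\int_\Omega F$ in $\D'(0,T)$.
\end{lemma}

\begin{proof}
Fix $0\le\psi\in\D(0,T)$, and set $\bar z=\int z\psi\,dt$, $\bar\Pi=\int\Pi\psi\,dt$ and $G=\int(z\psi'+F\psi)\,dt$. We must show that $\int_\Omega G\ge0$. By \eqref{sob} and density,
\begin{equation}\label{b1}
\int_\Omega G\xi\ge\int_\Omega(\nabla\bar\Pi-\bar zV)\cdot\nabla\xi\qquad\text{for }0\le\xi\in H^1_0(\Omega)\cap L^\infty(\Omega).
\end{equation}
Let $d$ be the distance to $\partial\Omega$, and let $\chi\in\C^\infty(\RR^N;[0,1])$ vanish near $E$. Near $\partial\Omega$, the field $\chi\nabla d$ agrees with some $n\in\C^1(\overline\Omega)^N$, and $n=-\chi\nu$ on $\partial\Omega$. Hence $(V\cdot n)^+\in H^1_0(\Omega)$ by \eqref{hypV}.

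Take $\xi=\chi\,\Phi(d/\delta)$, where $\Phi$ is smooth and concave, $\Phi(0)=0$ and $\Phi=1$ on $[1,\infty)$. For small $\delta$ we have $\nabla\xi=\Phi(d/\delta)\nabla\chi+\delta^{-1}\Phi'(d/\delta)\,n$. Integrating by parts and using $\Phi''\le0\le\Phi'$, we get
\[
\frac1\delta\int_\Omega\Phi'(d/\delta)\,(\nabla\bar\Pi-\bar zV)\cdot n\ \ge\ -C\int_{[d<\delta]}\frac{\bar\Pi+\bar z\,(V\cdot n)^+}{d}.
\]
By Hardy's inequality, $\bar\Pi/d$ and $(V\cdot n)^+/d$ belong to $L^2(\Omega)$. So the right side tends to $0$ with $\delta$, and \eqref{b1} holds for $\xi=\chi$. Finally, $E$ has zero $H^1$-capacity (see \cite[\S4.7]{EG}; for $N=2$ it is a finite set). We may therefore let $\chi\to1$ in $H^1(\Omega)$.
\end{proof}

\subsection{Contraction for weak limits}

Up to a subsequence, a bounded sequence in $L^\ell(Q)$ \emph{generates} a function $U(X,\alpha)$, $\alpha\in(0,1)$, which records its oscillations: the law of $U(X,\cdot)$ is the Young measure at $X$. See the Appendix.

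\begin{proposition}\label{pcontr}
Let $u_j,\tilde u_j$ solve \eqref{pme} with the same exponent $m_j$ and with fixed sources $f,\tilde f\in L^2(Q)$. Suppose that $p_j=u_j^{m_j}$ and $\tilde p_j=\tilde u_j^{m_j}$ are bounded in $\HH$, and that $(u_j)$, $(\tilde u_j)$ generate $U$, $\tilde U$. Set
\[
Z(X,Y)=\int_0^1\!\!\int_0^1|U(X,\alpha)-\tilde U(Y,\beta)|\,d\alpha\,d\beta,\qquad z(X)=Z(X,X).
\]
Then $\frac d{dt}\int_\Omega z\le\int_\Omega\kappa(f-\tilde f)$ in $\D'(0,T)$, for some measurable $\kappa$ with $|\kappa|\le1$.
\end{proposition}

\begin{proof}
We omit the index $j$ in the first two steps.

\emph{Step 1: one solution.} For $k\in\RR$ let $B(r)=\int_k^rS_\sigma(\tau^m-k^m)\,d\tau$ and $\phi=B'(u)=S_\sigma(p-k^m)$. The function
\[
G=u\phi-B(u)=\int_{k^m}^p\tau^{1/m}S_\sigma'(\tau-k^m)\,d\tau
\]
is a Lipschitz function of $p$, and $\nabla G=u\nabla\phi$. Lemma \ref{lchain}(i) and an integration by parts give, for $0\le\zeta\in\D(Q)$,
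\begin{equation}\label{one}
\int_Q\big[-B(u)(\partial_t\zeta+V\cdot\nabla\zeta)+Ga\zeta\big]=\langle Lu,\phi\zeta\rangle=\int_Q\big[f\phi\zeta-\nabla p\cdot\nabla(\phi\zeta)\big].
\end{equation}
As $\sigma\to0$, we have $B(u)\to|u-k|$ and $G\to k\sign_0(u-k)$. Both are dominated by $2|u|+|k|$.

\emph{Step 2: two solutions.} Fix $0\le\xi\in\D(Q)$, take $\eps$ small, and set
\[
w=u(X)-\tilde u(Y),\quad q=p(X)-\tilde p(Y),\quad\zeta=\xi(X)\rho_\eps(X-Y),\quad D=\nabla_x+\nabla_y .
\]
Write \eqref{one} for $u$ with $k=\tilde u(Y)$, and for $\tilde u$ with $k=u(X)$. Integrate each identity in the remaining variable and add. With $S=S_\sigma(q)$, the diffusion terms on the right sum to
\[
-\iint\big[\nabla_xq\cdot\nabla_x(S\zeta)+\nabla_yq\cdot\nabla_y(S\zeta)\big]=-\iint Dq\cdot D(S\zeta)\le-\iint S\,Dq\cdot D\zeta .
\]
The equality holds because $\nabla_xq$ does not depend on $y$, nor $\nabla_yq$ on $x$, so that the mixed terms integrate to zero. The inequality holds because $S_\sigma'\ge0$. Letting $\sigma\to0$, we obtain
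\begin{multline*}
-\iint|w|\big(\partial_t\zeta+\partial_s\zeta+V(x)\cdot\nabla_x\zeta+V(y)\cdot\nabla_y\zeta+a(y)\zeta\big)\\
\le-\iint D|q|\cdot D\zeta+\iint\sign_0(w)\big[f(X)-\tilde f(Y)+\tilde u(Y)(a(y)-a(x))\big]\zeta .
\end{multline*}
The factor of $|w|$ equals $(\partial_t\xi+V(x)\cdot\nabla\xi)\rho_\eps+\xi K_\eps$, and $D\zeta=\rho_\eps\nabla\xi$. Thus, in the sense of distributions on any open $Q'\Subset Q$ and for small $\eps$,
\begin{equation}\label{kato}
L\int|w|\rho_\eps\,dY\le\Delta\Pi_\eps+\int|w|K_\eps\,dY+\kappa_\eps(f-\tilde f)+R_\eps .
\end{equation}
Here all functions are extended by zero outside $Q$, $\rho_\eps$ stands for $\rho_\eps(X-Y)$, and
\begin{gather*}
\Pi_\eps(X)=\int|p(X)-\tilde p(X-h)|\,\rho_\eps(h)\,dh,\qquad\kappa_\eps(X)=\int\sign_0(w)\,\rho_\eps\,dY,\\
R_\eps(X)=\int\big(|\tilde f(X)-\tilde f(Y)|+|\tilde u(Y)|\,|a(x)-a(y)|\big)\rho_\eps\,dY .
\end{gather*}
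The exponent does not appear in \eqref{kato}, which is linear in $|w|$, $\Pi_\eps$ and $\kappa_\eps$.

\emph{Step 3: let $j\to\infty$, then $\eps\to0$.} By (Y2) in the Appendix, $|w_j|\rightharpoonup Z$ in $L^2(Q\times Q)$. Lemma \ref{lcomm} applies to $Z$, because translations are continuous in $L^2$ and
\[
|Z(X,X+h)-z(X)|\le\int_0^1|\tilde U(X+h,\beta)-\tilde U(X,\beta)|\,d\beta .
\]
By continuity of translations again, $R_{j,\eps}\to0$ in $L^1(Q)$ uniformly in $j$, since $\tilde u_j$ is bounded in $L^2(Q)$.

The functions $\Pi_{j,\eps}\ge0$ are bounded in $L^2(0,T;H^1(\RR^N))$, and they vanish where $\operatorname{dist}(x,\Omega)>\eps$. Along subsequences they have an iterated weak limit $\Pi\ge0$. It vanishes outside the Lipschitz set $\Omega$, so $\Pi\in\HH$. In the same way $\kappa_{j,\eps}$ has an iterated weak-$*$ limit $\kappa$, with $|\kappa|\le1$. So \eqref{kato} becomes
\[
Lz\le\Delta\Pi+\kappa(f-\tilde f)\quad\text{in }\D'(Q),
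\]
and Lemma \ref{lbdry} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tcontr}}]
Take constant sequences in Proposition \ref{pcontr}, so that $z=|u-\tilde u|$. At every Lebesgue point of $\tilde u$ where $u\ne\tilde u$, we have $\kappa_\eps\to\sign_0(u-\tilde u)$. Hence $\kappa\in\sign(u-\tilde u)$ a.e.
\end{proof}

\subsection{Uniqueness for the Hele-Shaw problem}

\begin{proposition}\label{puniq}
For given $u_0$ and $f\in L^1(Q)$, problem \eqref{hs} has at most one solution.
\end{proposition}

\begin{proof}
Let $(u,p)$ and $(\tilde u,\tilde p)$ be solutions, and set $w=u-\tilde u$ and $q=p-\tilde p$, now as functions on $Q$. Then $Lw=\Delta q$ and $wq\ge0$. We shall prove that
\begin{equation}\label{katohs}
L|w|\le\Delta|q|\quad\text{in }\D'(Q).
\end{equation}
Lemma \ref{lbdry} then gives $w=0$. Hence $\Delta q=0$, and $q=0$. Below, $0\le\xi\in\D(Q)$.

\emph{Step 1: $\Delta q$ is a measure.} Let $b=|f|+|a|$. Since $L(1-u)=a-f-\Delta p$, Lemma \ref{lchain}(ii) with $z=1-u$ and $\phi=S_\sigma(p^+)$ gives
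\[
\int_Q\phi\,\nabla p\cdot\nabla\xi\le\int_Q\nabla p\cdot\nabla(\phi\xi)=\int_Q(f-a)\phi\xi\le\int_Qb\,\xi .
\]
Letting $\sigma\to0$, we get $\Delta p^++b\ge0$. By symmetry the same holds for $p^-$ and $\tilde p^\pm$. So $\mu=\Delta q$ is a Radon measure on $Q$, and $|\mu|\le\Delta P+4b$ with $P=|p|+|\tilde p|\in\HH$.

\emph{Step 2: $L|w|$ is a measure.} The smooth function $w_\eps=w*\rho_\eps$ satisfies, locally in $Q$,
\[
Lw_\eps=\mu*\rho_\eps+\int w(Y)\big[K_\eps+(a(x)-a(y))\rho_\eps\big]\,dY .
\]
The last term tends to $0$ in $L^1_{loc}(Q)$ by Lemma \ref{lcomm}. Since $L|w_\eps|=\sign_0(w_\eps)Lw_\eps$, we find
\[
|\langle L|w|,\varphi\rangle|\le\int_Q|\varphi|\,d|\mu|\le\|P\|_\HH\|\nabla\varphi\|_2+4\|b\varphi\|_1\qquad\text{for }\varphi\in\D(Q).
\]
By the first bound, $L|w|=\theta_0\mu$ for a Borel function with $|\theta_0|\le1$. By the second, and the Hahn--Banach theorem applied to the pairs $(\nabla\varphi,b\varphi)\in (L^2)^N\times L^1$, we also have $L|w|\in\HH'+L^1(Q)$.

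\emph{Step 3: splitting the test function.} Let $S=S_\sigma(q)$, and write $\xi=|S|\xi+(1-|S|)\xi$. Since $wq\ge0$, Lemma \ref{lchain}(ii) applies with $z=|w|\mp w$ and $\phi=S^\pm$. Adding the two identities gives
\[
\langle L|w|,|S|\xi\rangle=\langle Lw,S\xi\rangle=\langle\Delta q,S\xi\rangle .
\]
Next let $\theta$ be smooth with $|\theta|\le1$, and put $\eta=\int\xi\,|\theta_0-\theta|\,d|\mu|$. Then
\[
\langle L|w|,(1-|S|)\xi\rangle\le\langle\Delta q,\theta(1-|S|)\xi\rangle+\eta .
\]
Indeed, this is clear if $1-|S|$ is replaced by its mollification, and both pairings pass to the limit. Add the last two displays and expand the gradient:
\begin{align*}
\langle L|w|,\xi\rangle\le\eta&-\int_QS\,\nabla q\cdot\nabla\xi-\int_Q(1-|S|)\nabla q\cdot\nabla(\theta\xi)\\
&-\int_Q\big(1-\theta\sign_0(q)\big)S_\sigma'(q)|\nabla q|^2\xi .
\end{align*}
The last integral is nonnegative. As $\sigma\to0$, the first tends to $\int_Q\nabla|q|\cdot\nabla\xi$. The second tends to $0$, because $\nabla q=0$ a.e. on $[q=0]$. Finally, $\eta$ can be made arbitrarily small by the choice of $\theta$. This proves \eqref{katohs}.
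\end{proof}

\section{Main estimate and existence proof}

\begin{proof}[\textbf{Proof of Theorem \ref{texist}}]
Uniqueness follows from \eqref{contr}. For $v\in L^{m+1}(Q)$, let $u=\Theta(v)$ solve the problem without drift, (B) in the Appendix, with right side $F=f-\nabla\cdot(vV)$. By \eqref{sob} and the energy identity \eqref{enid},
\[
\sup_t\|u(t)\|_{m+1}^{m+1}+\|u^m\|_\HH^2+\|\partial_tu\|_{\HH'}^2\le C_1\big(1+\|v\|_{m+1}^2\big),
\]
where $C_1$ depends on $m$ and the data. As $m+1>2$, the map $\Theta$ sends a large closed ball of $L^{m+1}(Q)$ into itself. As a map from this ball into $\C([0,T];H^{-1}(\Omega))$, it is continuous by (B) and compact by the Arzel\`a--Ascoli theorem. The same is true of $\Theta$ as a map into $L^{m+1}(Q)$, since any two of its values $u,\tilde u$ satisfy
\[
2^{1-m}\int_Q|u-\tilde u|^{m+1}\le\int_Q(u-\tilde u)(u^m-\tilde u^m)\le C_2\|u-\tilde u\|_{\HH'} .
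\]
Schauder's theorem gives a fixed point $u$, which solves \eqref{pme}. For $p=u^m$, identity \eqref{enid} now reads
\[
\frac1{m+1}\frac d{dt}\int_\Omega|u|^{m+1}+\int_\Omega|\nabla p|^2=\int_\Omega(fp+uV\cdot\nabla p)=\int_\Omega fp-\frac m{m+1}\int_\Omega a\,|p|^{1+1/m}.
\]
Since $|p|^{1+1/m}\le1+|p|^{3/2}$, the inequalities of Young and Poincar\'e give \eqref{energy}.
\end{proof}

\section{The limit as $m\to\infty$}

\begin{lemma}\label{lident}
Let $u_m$ solve \eqref{pme} with source $f_m$. Suppose that, along a subsequence, $u_m\to u$ uniformly in $L^1$, $f_m\to f$ in $L^1(Q)$, and $p_m=u_m^m\rightharpoonup p$ in $\HH$. Then $(u,p)$ solves \eqref{hs} with initial value $\lim u_m(0)$.
\end{lemma}

\begin{proof}
By \eqref{sob}, $u_m$ is bounded in $L^\ell(Q)$. So $u_m\to u$ in $L^2(Q)$, and $Lu=\Delta p+f$. For $k>1$, the set $[|u_m|>k]$ has measure at most $Ck^{-2m}$, so $|u|\le1$. Since $r^m(1-r)\le1/m$ for $r\ge0$, we have $u_mp_m\ge|p_m|-1/m$. In the limit, $\int_Qup\ge\int_Q|p|$. Therefore $up=|p|$ a.e., that is, $u\in\sign(p)$.
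\end{proof}

\begin{proposition}\label{psmooth}
Let $v_0\in\D(\Omega)$ with $\|v_0\|_\infty<1$, and let $F\in\D(Q)$. The solutions $v_m$ of \eqref{pme} with data $(v_0,F)$ converge uniformly in $L^1$.
\end{proposition}

\begin{proof}
By \eqref{energy}, $v_m^m$ is bounded in $\HH$. The function $v_0$ is a time-independent solution of \eqref{pme} with source $\nabla\cdot(v_0V)-\Delta v_0^m$. This source is bounded in $L^2(\Omega)$, because $|\Delta v_0^m|\le Cm^2\|v_0\|_\infty^{m-2}$. So \eqref{contr} gives $\|v_m(\tau)-v_0\|_1\le C\tau$. Applying \eqref{contr} again, to $v_m(\cdot+\tau)$ and $v_m$, we get
\begin{equation}\label{lip}
\|v_m(t+\tau)-v_m(t)\|_1\le C\tau ,
\end{equation}
with $C$ independent of $m$.

From any subsequence, extract one that generates some $U$ and along which $v_m^m$ converges weakly in $\HH$. Apply Proposition \ref{pcontr} to this sequence and itself. It says that $t\mapsto\int_\Omega z(t)$ is essentially nonincreasing, where
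\[
z=\int_0^1\!\!\int_0^1|U(\cdot,\alpha)-U(\cdot,\beta)|\,d\alpha\,d\beta\le2\int_0^1|U(\cdot,\alpha)-v_0|\,d\alpha .
\]
On the other hand,
\[
\frac1\tau\int_0^\tau\!\!\int_\Omega z\le\lim_m\frac2\tau\int_0^\tau\|v_m(t)-v_0\|_1\,dt\le C\tau .
\]
Letting $\tau\to0$, we conclude that $z=0$. So $U$ does not depend on $\alpha$, and the subsequence converges in $L^1(Q)$ by (Y1). By \eqref{lip} it converges uniformly in $L^1$. By Lemma \ref{lident} and Proposition \ref{puniq}, the limit does not depend on the subsequence.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tmain}}]
Let $\delta>0$. Since $|u_0|\le1$, we can choose $(v_0,F)$ as in Proposition \ref{psmooth} with $\|u_0-v_0\|_{L^1(\Omega)}+\|f-F\|_{L^1(Q)}<\delta$. Let $v=\lim v_m$. By \eqref{contr},
\[
\limsup_{m\to\infty}\ \sup_{0\le t<T}\|u_m(t)-v(t)\|_1\le\delta .
\]
So $(u_m)$ is a Cauchy sequence for uniform convergence in $L^1$. Its limit lies within $\delta$ of $v$, and therefore depends only on $(u_0,f)$. This is part 1.

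If $(u_m^m)$ is bounded in $\HH$, each of its weak limit points $p$ gives a solution $(u,p)$ of \eqref{hs}, by Lemma \ref{lident}. By Proposition \ref{puniq} this solution is unique, so the whole sequence converges weakly. This is part 2.

If $f\in L^2(Q)$, consider instead the solutions with the fixed data $(u_0,f)$. They have the same limit $u$ by part 1, and their pressures are bounded by \eqref{energy}. So part 3 follows from part 2.
\end{proof}

\begin{remark}\label{rex}
The bound in part 2 cannot be omitted. Take $V=0$ and $f_m=0$. Let $u_{0m}$ equal $2$ on a set of measure $|\Omega|/m$ and $0$ elsewhere, so that $u_{0m}\to0$ in $L^1(\Omega)$. Integrate \eqref{enid} over $(0,t)$ and average over $t\in(0,T)$. This gives
\[
\frac{2^{m+1}|\Omega|}{m(m+1)}\le\frac1{(m+1)T}\int_Q|u_m|^{m+1}+\|u_m^m\|_\HH^2\le C\big(1+\|u_m^m\|_\HH^2\big).
\]
Hence no subsequence of $u_m^m$ converges weakly in $\HH$.
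\end{remark}

\section{Reaction-diffusion case}

The limit with a reaction term reduces to Theorem \ref{tmain}. In \cite[Section 5]{Ig}, a barrier condition serves to bound the solutions uniformly. We take that bound as the hypothesis.

\begin{theorem}
Let $g_m,g:Q\times\RR\to\RR$ be Carath\'eodory functions such that, for every $r$, $g_m(\cdot,r)\in L^2(Q)$ and $g_m(\cdot,r)\to g(\cdot,r)$ in $L^1(Q)$. Suppose that $\partial_rg_m\le\theta(r)$ in $\D'(\RR)$, a.e. in $Q$, with $\theta\ge0$ continuous and independent of $m$. Let $u_m$ solve \eqref{pme} with source $f_m=g_m(\cdot,u_m)$ and initial data as in Theorem \ref{tmain}, and suppose that $|u_m|\le M$.

Then $u_m$ converges uniformly in $L^1$ to some $u$, and $f_m\to g(\cdot,u)$ in $L^1(Q)$. Hence Theorem \ref{tmain} applies with $f=g(\cdot,u)$.
\end{theorem}

\begin{proof}
Restrict $g_m$ and $g$ to $|r|\le M$, and extend them continuously by constants in $r$. With $\lambda=\max_{[-M,M]}\theta$, the functions $G_m=\lambda r-g_m$ and $G=\lambda r-g$ are nondecreasing in $r$. For any partition $(r_i)$ of $[-M,M]$ we therefore have
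\[
\sup_r|g_m-g|\le\max_i|g_m(\cdot,r_i)-g(\cdot,r_i)|+\max_i\big(G(\cdot,r_{i+1})-G(\cdot,r_i)\big).
\]
By dominated convergence, the last term tends to $0$ in $L^1(Q)$ with the mesh. So $g_m\to g$ in $\mathcal E=L^1(Q;\C([-M,M]))$.

Given $\delta>0$, choose $\gamma$ bounded and uniformly Lipschitz in $r$, with $\|g-\gamma\|_{\mathcal E}<\delta$. For $F\in L^2(Q)$, let $\mathcal S(F)$ be the limit in Theorem \ref{tmain} for the data $(u_0,F)$. The map $\mathcal S$ inherits \eqref{contr}, so Picard iteration gives $v$ with $v=\mathcal S(\gamma(\cdot,v))$. The solutions $v_m$ of \eqref{pme} with data $(u_0,\gamma(\cdot,v))$ converge to $v$. By Theorem \ref{tcontr},
\[
\frac d{dt}\|u_m-v_m\|_1\le\lambda\|u_m-v_m\|_1+\|g_m(\cdot,v_m)-\gamma(\cdot,v)\|_1 .
\]
The time integral of the last term has upper limit at most $\delta$. Gronwall's lemma gives $\limsup_m\sup_t\|u_m(t)-v(t)\|_1\le e^{\lambda T}\delta$. So $(u_m)$ is a Cauchy sequence, with a limit $u$. Since $g_m\to g$ in $\mathcal E$, it follows that $g_m(\cdot,u_m)\to g(\cdot,u)$ in $L^1(Q)$.
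\end{proof}

\section{Appendix}

\subsection{Reminder on Young measures}

Every bounded sequence in $L^\ell(Q)$, $\ell>2$, has a subsequence $(u_j)$ for which there is $U\in L^\ell(Q\times(0,1))$ such that
\[
\Phi(\cdot,u_j)\rightharpoonup\int_0^1\Phi(\cdot,U(\cdot,\alpha))\,d\alpha\quad\text{weakly in }L^\ell(Q)
\]
for every continuous $\Phi$ with $|\Phi(X,r)|\le C(1+|r|)$. This is the fundamental theorem on Young measures \cite{Ba}, with each measure represented by its quantile function $U(X,\cdot)$. We say that $(u_j)$ generates $U$. We use two standard consequences.
\begin{itemize}
\item[(Y1)] If $U$ does not depend on $\alpha$, then $u_j\to U$ in $L^1(Q)$.
\item[(Y2)] If also $(\tilde u_j)$ generates $\tilde U$, then, weakly in $L^2(Q\times Q)$,
\[
|u_j(X)-\tilde u_j(Y)|\rightharpoonup\int_0^1\!\!\int_0^1|U(X,\alpha)-\tilde U(Y,\beta)|\,d\alpha\,d\beta .
\]
\end{itemize}
For (Y2), note that integrals of $\Phi(X,u_j(X))\,\Psi(Y,\tilde u_j(Y))$ over $Q\times Q$ factorize. So the Young measure of the pair $(u_j(X),\tilde u_j(Y))$ is the product of the two Young measures.

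\subsection{Reminder on the porous medium equation without drift}

\begin{itemize}
\item[(B)] Let $m>1$, $u_0\in L^{m+1}(\Omega)$ and $F\in\HH'$. There is a unique $u\in\C([0,T];L^{m+1}(\Omega))$ with $u(0)=u_0$, $u^m\in\HH$ and $\partial_tu=\Delta u^m+F$. The map $F\mapsto u$ is continuous from $\HH'$ into $\C([0,T];H^{-1}(\Omega))$. The function $t\mapsto\int_\Omega|u|^{m+1}$ is absolutely continuous on $[0,T]$, and
\begin{equation}\label{enid}
\frac1{m+1}\frac d{dt}\int_\Omega|u|^{m+1}+\int_\Omega|\nabla u^m|^2=\langle F,u^m\rangle_{H^{-1},H^1_0}\quad\text{for a.e. }t .
\end{equation}
\end{itemize}
This is the gradient flow of $\frac1{m+1}\int|u|^{m+1}$ in $H^{-1}(\Omega)$; see \cite{Br1} and \cite[Th\'eor\`eme 3.6 and Lemme 3.3]{Br2}. Continuity in $L^{m+1}(\Omega)$ follows from weak continuity and continuity of the norm.

\end{document}
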